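\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,top=2.3cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The fractional Hardy--Sobolev--Maz'ya inequality]
{An elementary proof of the fractional\\ Hardy--Sobolev--Maz'ya inequality for half spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the fractional Hardy--Sobolev--Maz'ya
inequality of Dyda, Lehrb\"ack and V\"ah\"akangas, for the full range of parameters
and with the sharp Hardy constant. The proof rests on one linear change of variables
and on convexity. It needs no ground state representation, no Riesz potentials,
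and no previously known Hardy or Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note is devoted to an elementary proof of the
\emph{fractional Hardy--Sobolev--Maz'ya inequality}
\begin{equation}\label{e.main}
\iint_{\R^n_+\times\R^n_+}\frac{\abs{u(x)-u(y)}^p}{\abs{x-y}^{n+sp}}\,dy\,dx
-\mathcal D\int_{\R^n_+}\abs{u(x)}^p x_n^{-sp}\,dx
\ge\sigma\biggl(\int_{\R^n_+}\abs{u(x)}^q x_n^{-bq}\,dx\biggr)^{p/q}
\end{equation}
on the half space $\R^n_+=\R^{n-1}\times(0,\infty)$. The parameters satisfy
\begin{equation}\label{e.range}
n\ge2,\quad 0<s<1,\quad 2\le p<\frac ns,\quad p<q\le\frac{np}{n-sp},\quad
b=s-\frac np+\frac nq\,,
\end{equation}
and $u$ belongs to $C_0^\infty(\R^n_+)$ or to its completion
$\mathcal W^{s,p}_0(\R^n_+)$; see Theorem~\ref{t.main}. The number
\begin{equation}\label{e.D}
\mathcal D=2\pi^{\frac{n-1}2}\frac{\Gamma(\frac{1+sp}2)}{\Gamma(\frac{n+sp}2)}
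\int_0^1\frac{\abs{1-r^{(sp-1)/p}}^p}{(1-r)^{1+sp}}\,dr
\end{equation}
is the best constant in the fractional Hardy inequality on $\R^n_+$. It was found by Bogdan and
Dyda~\cite{BD} for $p=2$ and by Frank and Seiringer~\cite{FS} for general $p$.
We shall use only the formula~\eqref{e.D}.

For $sp>1$ and $q=np/(n-sp)$, inequality~\eqref{e.main} is due to Sloane~\cite{Sloane}
when $p=2$ and to Dyda and Frank~\cite{DF} when $p\ge2$. The whole range~\eqref{e.range}
was obtained by Dyda, Lehrb\"ack and V\"ah\"akangas~\cite[Theorem~4.1]{DLV}, in answer
to a question of Musina and Nazarov~\cite{MN}. Later work treats weighted
seminorms~\cite{DK1}, exponents $1<p<2$~\cite{DK2}, and singularities on flat
submanifolds~\cite{KS}.

The proofs in \cite[Section~2]{DF} and \cite{DLV} have two steps. First, the left-hand side
of~\eqref{e.main} is bounded from below by a weighted seminorm of $v=x_n^{1/p-s}u$.
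This bound is \cite[Theorem~1.2]{FS}, a consequence of the nonlinear ground state
representation of~\cite{FS0}. Second, one proves a Sobolev inequality for the weighted seminorm.
In~\cite{DF} it is deduced from the unweighted fractional Sobolev inequality by a short
layer cake argument, which requires $sp>1$. In~\cite{DLV} it is deduced from a potential
estimate on bounded John domains, an exhaustion theorem for unbounded John domains, and
two weight inequalities for Riesz potentials that rely on Muckenhoupt theory.

We keep the two steps, but prove both directly from the substitution $y=x+x_nz$.
For fixed $z$, this substitution preserves the measure $dx/x_n$. In Section~\ref{s.remainder}
we see that the triangle inequality then produces the constant $\mathcal D$, and that
Clarkson's inequality produces a remainder. For $z_n>0$ and $a>0$, the same substitution
acts as a strict contraction of $L^q(x_n^{a-1}dx)$. In Section~\ref{s.sobolev} we
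compare $v(x)$ with its mean over a single cube above $x$, and use the contraction to absorb
the mean. Section~\ref{s.main} puts the two estimates together.

Several ingredients are borrowed. Averaging the triangle inequality and choosing the scale
separately at each point, in the manner of Hedberg~\cite{Hedberg}, is the idea of Brezis's proof
of the fractional Sobolev inequality in $\R^n$; see \cite[Chapter~15]{Ponce}.
Absorbing values taken farther from the boundary is a familiar device for fractional Hardy
inequalities with non-sharp constants; see Dyda~\cite{Dyda}. Our use of the triangle
inequality is modelled on the classical proof of Hardy's inequality by dilations and
Minkowski's inequality. Deng and Yang~\cite[Section~2]{DY} use it in a similar way to reduce
the number of variables in the left-hand side of~\eqref{e.main}.

\subsection*{Notation}
We put $Z=\R^{n-1}\times(-1,\infty)$ and $Q=(0,1)^n$. For a function $f$ on $\R^n_+$ and
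$z\in Z$, let
\[
f_z(x)=f(x+x_nz),\qquad x\in\R^n_+\,.
\]
The double integral in~\eqref{e.main} is abbreviated to $[u]^p$. The remainder which links
the two steps is
\begin{equation}\label{e.R}
R[v]=\int_{\R^n_+}g(x)\,\frac{dx}{x_n}\,,\qquad\text{where}\quad
g(x)=\int_Q\frac{\abs{v(x)-v_z(x)}^p}{\abs z^{n+sp}}\,dz\,.
\end{equation}
By $C$ we mean a positive constant, depending only on $n,p,q,s$, that may change from line to line.

\section{A remainder estimate for the fractional Hardy inequality}\label{s.remainder}

We begin with two identities. For $z\in Z$, the linear map $x\mapsto x+x_nz$ is a bijection of
$\R^n_+$. It multiplies $x_n$ by $1+z_n$, and its determinant is also $1+z_n$. Hence
\begin{equation}\label{e.change}
\int_{\R^n_+}f_z(x)\,x_n^{a-1}\,dx=(1+z_n)^{-a}\int_{\R^n_+}f(x)\,x_n^{a-1}\,dx
\end{equation}
for all measurable $f\ge0$ and all $a\in\R$.

Next, write $\alpha=s-1/p$. Integration in $z_1,\dots,z_{n-1}$ (a beta integral) gives, with $r=1+z_n$,
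\begin{equation}\label{e.DZ}
\int_Z\frac{\abs{1-(1+z_n)^\alpha}^p}{\abs z^{n+sp}}\,dz
=\pi^{\frac{n-1}2}\frac{\Gamma(\frac{1+sp}2)}{\Gamma(\frac{n+sp}2)}
\int_0^\infty\frac{\abs{1-r^\alpha}^p}{\abs{1-r}^{1+sp}}\,dr=\mathcal D\,.
\end{equation}
The last equality holds because $r\mapsto1/r$ turns the integral over $(1,\infty)$ into the
integral over $(0,1)$.

\begin{prop}\label{p.remainder}
Let $0<s<1$ and $2\le p<\infty$. If $u\in C_0^\infty(\R^n_+)$ and $v=x_n^{-\alpha}u$, then
\[
[u]^p-\mathcal D\int_{\R^n_+}\abs u^px_n^{-sp}\,dx\ge4^{-p}R[v]\,.
\]
\end{prop}

\begin{proof}
Let $\norm\cdot$ be the norm of $L^p(\R^n_+,dx/x_n)$, and let $\lambda=\lambda(z)=(1+z_n)^\alpha$,
so that $u-u_z=x_n^\alpha(v-\lambda v_z)$. We substitute $y=x+x_nz$, $dy=x_n^n\,dz$ in $[u]^p$
and use~\eqref{e.DZ} to get
\begin{equation}\label{e.deficit}
[u]^p-\mathcal D\int_{\R^n_+}\abs u^px_n^{-sp}\,dx
=\int_Z\bigl(\norm X^p-\norm Y^p\bigr)\frac{dz}{\abs z^{n+sp}}\,,
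\end{equation}
where $X=v-\lambda v_z$ and $Y=(1-\lambda)v$. By~\eqref{e.change} with $a=0$ we have
$\norm{v_z}=\norm v$. The triangle inequality therefore gives $\norm X\ge\norm Y$, and the
integrand in~\eqref{e.deficit} is non-negative.

Now let $z\in Q$. Since $\abs\alpha<1$, we have $1/2\le\lambda\le2$, and thus
\begin{equation}\label{e.mid}
\Bigl\lVert\frac{X+Y}2\Bigr\rVert
=\Bigl\lVert\Bigl(1-\frac\lambda2\Bigr)v-\frac\lambda2v_z\Bigr\rVert
\ge\abs{1-\lambda}\,\norm v=\norm Y\,.
\end{equation}
Since $p\ge2$, we also have Clarkson's inequality~\cite{Clarkson}, in the pointwise form
\begin{equation}\label{e.clarkson}
\Bigl\lvert\frac{X+Y}2\Bigr\rvert^p+\Bigl\lvert\frac{X-Y}2\Bigr\rvert^p
\le\Bigl(\frac{\abs X^2+\abs Y^2}2\Bigr)^{p/2}\le\frac{\abs X^p+\abs Y^p}2\,.
\end{equation}
Integrating it against $dx/x_n$ and using~\eqref{e.mid}, we obtain
\[
\norm X^p-\norm Y^p\ge2\Bigl\lVert\frac{X-Y}2\Bigr\rVert^p
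=2\Bigl(\frac\lambda2\Bigr)^p\norm{v-v_z}^p\ge4^{-p}\norm{v-v_z}^p\,.
\]
So the cube $Q$ alone contributes at least $4^{-p}R[v]$ to~\eqref{e.deficit}.
\end{proof}

\section{A weighted fractional Hardy--Sobolev inequality}\label{s.sobolev}

Our next task is to bound $R[v]$ from below. The assumptions $n\ge2$ and $q>p$ serve to
make the exponent $a$ in the following statement positive.

\begin{prop}\label{p.sobolev}
Let $n\ge2$, $0<s<1$ and $1\le p<q<\infty$ satisfy $n/p-n/q\le s$, and put $a=(n-1)(q/p-1)$.
Then every $v\in C_0^\infty(\R^n_+)$ satisfies
\[
\biggl(\int_{\R^n_+}\abs v^qx_n^{a-1}\,dx\biggr)^{p/q}\le C\,R[v]\,.
\]
\end{prop}

\begin{proof}
By homogeneity we may assume that $\int_{\R^n_+}\abs v^qx_n^{a-1}\,dx=1$. For $0<t\le1$, let
\[
M_t(x)=t^{-n}\int_{tQ}\abs{v_z(x)}\,dz
\]
be the mean of $\abs v$ over the cube $x+tx_nQ$. We claim that, with $g$ as in~\eqref{e.R},
\begin{equation}\label{e.pointwise}
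\abs{v(x)}\le M_1(x)+C\bigl(x_n^{-a}g(x)\bigr)^{1/q}\qquad\text{for all }x\in\R^n_+\,.
\end{equation}

Fix $x$, and write $\rho=x_n^{-(n-1)/p}$ and $G=x_n^{n-1}g(x)$. Then $G<\infty$, as $v$ is
Lipschitz, and the last term in~\eqref{e.pointwise} equals $C\rho\,G^{1/q}$.
We average $\abs{v(x)}\le\abs{v_z(x)}+\abs{v(x)-v_z(x)}$ over $z\in tQ$, where
$\abs z\le\sqrt n\,t$. H\"older's inequality gives
\begin{equation}\label{e.osc}
\abs{v(x)}\le M_t(x)+Ct^sg(x)^{1/p}\le M_t(x)+C\rho\,t^{n/p-n/q}\,G^{1/p}\,.
\end{equation}
For $y\in x+tx_nQ$ we have $x_n\le y_n\le2x_n$, so H\"older's inequality and the normalization yield
\begin{equation}\label{e.mean}
M_t(x)\le\biggl((tx_n)^{-n}\int_{x+tx_nQ}\abs{v(y)}^q\,dy\biggr)^{1/q}
\le C\bigl((tx_n)^{-n}x_n^{1-a}\bigr)^{1/q}=C\rho\,t^{-n/q}\,.
\end{equation}
If $G\le1$, then $G^{1/p}\le G^{1/q}$, and \eqref{e.osc} with $t=1$ gives~\eqref{e.pointwise}.
If $G>1$, then \eqref{e.osc} and \eqref{e.mean} with $t=G^{-1/n}$ give
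$\abs{v(x)}\le C\rho\,G^{1/q}$. This proves the claim.

By Minkowski's integral inequality and~\eqref{e.change}, the norm of $M_1$ in
$L^q(\R^n_+,x_n^{a-1}dx)$ is at most
\[
\theta=\int_Q(1+z_n)^{-a/q}\,dz<1\,.
\]
Taking this norm in~\eqref{e.pointwise}, we get $1\le\theta+C\,R[v]^{1/q}$, that is,
$R[v]\ge((1-\theta)/C)^q$.
\end{proof}

\section{The Hardy--Sobolev--Maz'ya inequality on the half space}\label{s.main}

It remains to combine the two propositions. Let $\mathcal W^{s,p}_0(\R^n_+)$ denote the completion of
$C_0^\infty(\R^n_+)$ under $[\,\cdot\,]$. As in~\cite{DLV}, a Cauchy sequence is identified with its limit
in $L^{np/(n-sp)}(\R^n_+)$. The existence of this limit is shown in the proof below.

\begin{thm}\label{t.main}
Let $n,s,p,q,b$ satisfy~\eqref{e.range}, and let $\mathcal D$ be given by~\eqref{e.D}.
Then inequality~\eqref{e.main} holds for all $u\in\mathcal W^{s,p}_0(\R^n_+)$, with a constant
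$\sigma=\sigma(n,p,q,s)>0$.
\end{thm}

\begin{proof}
Let $u\in C_0^\infty(\R^n_+)$ and $v=x_n^{-\alpha}u\in C_0^\infty(\R^n_+)$. The upper bound for $q$
in~\eqref{e.range} means that $n/p-n/q\le s$. Moreover $a-1-\alpha q=nq/p-n-sq=-bq$, so
$\abs v^qx_n^{a-1}=\abs u^qx_n^{-bq}$. Propositions~\ref{p.remainder} and~\ref{p.sobolev} thus give
\begin{equation}\label{e.final}
\mathcal D\int_{\R^n_+}\abs u^px_n^{-sp}\,dx
+\sigma\biggl(\int_{\R^n_+}\abs u^qx_n^{-bq}\,dx\biggr)^{p/q}\le[u]^p\,.
\end{equation}

Now let $(u_j)\subset C_0^\infty(\R^n_+)$ be a Cauchy sequence for $[\,\cdot\,]$. By the case $b=0$
of~\eqref{e.final}, it converges in $L^{np/(n-sp)}(\R^n_+)$ to a function $u$. After passing to a
subsequence, it also converges almost everywhere. Fatou's lemma shows that
$[u-u_j]\le\liminf_k[u_k-u_j]\to0$ as $j\to\infty$, whence $[u_j]\to[u]<\infty$.
Applying Fatou's lemma to the two integrals on the left of~\eqref{e.final}, we pass
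from $u_j$ to $u$.
\end{proof}

\begin{rem}
A small modification proves Theorem~\ref{t.main} for $1<p<2$ as well; see \cite{DK2,KS} for
earlier results in this range. Let $\varepsilon=(1-\theta)/2$, and define $g_\varepsilon$ and
$R_\varepsilon[v]$ as in~\eqref{e.R}, with $(\abs{v-v_z}-\varepsilon\abs v)_+$ in place of
$\abs{v-v_z}$. If $g$ is replaced by $g_\varepsilon$, the upper bounds in \eqref{e.pointwise}
and \eqref{e.osc} gain the term $\varepsilon\abs{v(x)}$. We arrive at
$1\le\theta+\varepsilon+C\,R_\varepsilon[v]^{1/q}$, so Proposition~\ref{p.sobolev} holds for
$R_\varepsilon$.

Instead of~\eqref{e.clarkson} we use the scalar inequality
\[
\Bigl\lvert\frac{X+Y}2\Bigr\rvert^p+c\,\bigl(\abs{X-Y}-\varepsilon\abs Y\bigr)_+^p
\le\frac{\abs X^p+\abs Y^p}2\,,\qquad c=c(p,\varepsilon)>0\,.
\]
It follows from homogeneity and the strict convexity of $\abs{\,\cdot\,}^p$, since $X\ne Y$ on the
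compact set where $\abs X+\abs Y=1$ and $\abs{X-Y}\ge\varepsilon\abs Y$. For $z\in Q$ we have
$\abs{1-\lambda}\le\lambda$, so the functions in~\eqref{e.deficit} satisfy
$\abs{X-Y}-\varepsilon\abs Y\ge\lambda(\abs{v-v_z}-\varepsilon\abs v)$. Hence
Proposition~\ref{p.remainder} holds with $2^{-p}c\,R_\varepsilon[v]$ on the right, and the proof of
Theorem~\ref{t.main} applies unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD}
K.~Bogdan and B.~Dyda.
\newblock The best constant in a fractional Hardy inequality.
\newblock {\em Math. Nachr.}, 284(5-6):629--638, 2011.

\bibitem{Clarkson}
J.~A. Clarkson.
\newblock Uniformly convex spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 40(3):396--414, 1936.

\bibitem{DY}
S.~Deng and D.~Yang.
\newblock Sharp fractional Hardy--Maz'ya remainders on half-spaces: angular reduction and energy stability.
\newblock arXiv:2610.31595, 2026.

\bibitem{Dyda}
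B.~Dyda.
\newblock A fractional order Hardy inequality.
\newblock {\em Illinois J. Math.}, 48(2):575--588, 2004.

\bibitem{DF}
B.~Dyda and R.~L. Frank.
\newblock Fractional Hardy--Sobolev--Maz'ya inequality for domains.
\newblock {\em Studia Math.}, 208(2):151--166, 2012.

\bibitem{DK1}
B.~Dyda and M.~Kijaczko.
\newblock Sharp weighted fractional Hardy inequalities.
\newblock arXiv:2210.06760, 2022.

\bibitem{DK2}
B.~Dyda and M.~Kijaczko.
\newblock Sharp fractional Hardy inequalities with a remainder for $1<p<2$.
\newblock arXiv:2301.11263, 2023.

\bibitem{DLV}
B.~Dyda, J.~Lehrb\"ack, and A.~V. V\"ah\"akangas.
\newblock Fractional Hardy--Sobolev type inequalities for half spaces and John domains.
\newblock {\em Proc. Amer. Math. Soc.}, 146(8):3393--3402, 2018. arXiv:1709.03296.

\bibitem{FS0}
R.~L. Frank and R.~Seiringer.
\newblock Non-linear ground state representations and sharp Hardy inequalities.
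\newblock {\em J. Funct. Anal.}, 255(12):3407--3430, 2008.

\bibitem{FS}
R.~L. Frank and R.~Seiringer.
\newblock Sharp fractional Hardy inequalities in half-spaces.
\newblock In {\em Around the research of Vladimir Maz'ya. I}, pages 161--167. Springer, New York, 2010.

\bibitem{Hedberg}
L.~I. Hedberg.
\newblock On certain convolution inequalities.
\newblock {\em Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{KS}
M.~Kijaczko and V.~Sahu.
\newblock Weighted fractional Hardy--Sobolev and Hardy--Sobolev--Maz'ya inequalities with singularities on flat submanifold.
\newblock arXiv:2503.19057, 2025.

\bibitem{MN}
R.~Musina and A.~I. Nazarov.
\newblock Fractional Hardy--Sobolev inequalities on half spaces.
\newblock arXiv:1707.02710, 2017.

\bibitem{Ponce}
A.~C. Ponce.
\newblock {\em Elliptic PDEs, measures and capacities}, volume~23 of {\em EMS Tracts in Mathematics}.
\newblock European Mathematical Society, Z\"urich, 2016.

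\bibitem{Sloane}
C.~A. Sloane.
\newblock A fractional Hardy--Sobolev--Maz'ya inequality on the upper halfspace.
\newblock {\em Proc. Amer. Math. Soc.}, 139(11):4003--4016, 2011.

\end{thebibliography}

\end{document}
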